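\documentclass[amsmath,twocolumn,secnumarabic,amssymb,aps]{revtex4}
\usepackage{times,amsthm}

\renewcommand{\H}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\setm}{\smallsetminus}
\newcommand{\eps}{\varepsilon}
\newcommand{\KK}{\mathcal{K}}
\DeclareMathOperator{\Len}{Len}
\DeclareMathOperator{\Cr}{Cr}

\newtheorem*{maintheorem}{Main Theorem}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newtheorem*{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\begin{document}

\title{Ropelength, Crossing Number and Gordian Unknots in Hyperbolic Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask how much rope of radius $r$ is needed to tie a given knot or link in hyperbolic space. Our main theorem shows that this length, divided by $2\pi\sinh 2r$, converges to the crossing number as $r\to\infty$. The proof reads a diagram from the shape of a thick knot, and shows that this diagram can change only in a restricted way as the rope moves. It follows that for all large $r$ hyperbolic space contains Gordian unknots: unknotted loops of rope which cannot be untied without being lengthened.
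\end{abstract}

\maketitle

Every crossing of a knot ought to cost some rope. In Euclidean space this is true only in a weak sense. The ropelength of a knot with crossing number $n$ is at least a multiple of $n^{3/4}$~\cite{BS}. It can be that small~\cite{CKS1}, while for alternating knots it is at least a multiple of $n$~\cite{Diao}. Exact values are known for some simple chains~\cite{CKS2}, but for no nontrivial knot.

Cantarella, Kuperberg, Kusner and Sullivan~\cite{CKKS} introduced the second hull of a knot in search of better lower bounds. The idea, which goes back to work on Gehring's link problem~\cite{ES,Gage}, is that a curve must be long if it has large cone angle from a point far away from it. Their theorem, which holds also in hyperbolic space $\H^3$, gives one point with cone angle at least $4\pi$. They asked for ways to detect more of the complexity of a knot.

We show that for thick rope in $\H^3$, cone angles detect every crossing. Let $L_r(\KK)$ be the least length of rope of radius $r$ needed to tie the knot or link type $\KK$. Our main theorem says that
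\[
\lim_{r\to\infty}\frac{L_r(\KK)}{2\pi\sinh 2r}=\Cr(\KK),
\]
where $\Cr$ is the crossing number. The denominator is the length of one full turn of the rope around another strand. Thus each crossing costs exactly one turn, and no arrangement of the rope does better. After rescaling, this is a statement about rope of unit radius in a space whose curvature tends to $-\infty$.

The proof also controls motions of the rope. A \emph{Gordian unknot} is an unknotted loop of rope which cannot be deformed to a round circle unless it is made longer or thinner. Candidates have been studied since the work of Freedman, He and Wang~\cite{FHW}, notably in the simulations of~\cite{PPS}. Coward and Hass~\cite{CH} found a Gordian split link, and other examples with several components followed~\cite{KK,AH,Bau}. Ayala~\cite{Ayala} has treated unknots in a thinner model of rope with a separate curvature bound, and Nabutovsky~\cite{Nab} treated hyperspheres in high dimensions. For a single loop of ordinary rope in $\R^3$ the problem is open (see~\cite{Ozawa}).

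We prove that Gordian unknots exist in $\H^3$ for every sufficiently large $r$. One of them has length about eleven turns, and cannot be untied without nine percent more rope. We do not settle the Euclidean problem.

The geometric reason behind both results is that a very thick knot is almost entirely exposed. From most of its points, the rest of the knot is seen in a narrow cone. The exposed parts cast disjoint shadows on the sphere at infinity, and we complete these shadows to a diagram by adding underpasses. Each crossing that an underpass cannot avoid gives a closed curve of shadows, and this curve has cone angle at least $2\pi$ from some point of the knot.

\section{Definitions and Conventions}

We work in $\H^3$ with curvature $-1$. We write $S$ for the sphere at infinity and $B(x,t)$ for an open ball. A knot is an embedded closed $C^1$ curve.

\begin{definition}
A knot or link $K$ is \emph{$r$-thick} if no open ball of radius $r$ tangent to $K$ meets $K$. We let $L_r(\KK)$ be the infimum of length among $r$-thick curves of type $\KK$. A \emph{thick isotopy} is a path of $r$-thick knots, continuous in the $C^1$ topology. We put
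\[
\omega:=2\pi\sinh 2r .
\]
\end{definition}

This is the rolling-ball form of the usual requirement that $K$ have an embedded normal tube of radius $r$ (see~\cite{CKS2,Dur}).

Diagrams are drawn on $S$, viewed from outside $\H^3$, and taken up to orientation-preserving homeomorphism.

\begin{definition}
An \emph{underpass move} deletes from a diagram an embedded arc which passes over nothing. It then inserts another embedded arc, with the same ends, which passes under everything it meets. Two diagrams are \emph{$c$-equivalent} if they are joined by a sequence of underpass moves in which every diagram has at most $c$ crossings.
\end{definition}

Lengths and areas \emph{seen from} a point $x$ are measured on the unit sphere of directions at $x$. We use three standard facts. First, a point at distance $d$ from $x$ moving at unit speed is seen to move at speed at most $1/\sinh d$, with equality for motion perpendicular to the line of sight. Second, a half-space at distance $d$ from $x$ is seen as a disk of radius $2\arctan e^{-d}\le 2e^{-d}$. Third, let $d=d(x,y)$, and let $\beta$ be the angle at $y$ between $x$ and a point $\xi\in S$. Then the line elements of $S$ at $\xi$, seen from $y$ and from $x$, have ratio
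\begin{equation}\label{eq:ratio}
\frac{|d\xi|_y}{|d\xi|_x}=\cosh d-\cos\beta\sinh d\ \ge\ e^d\sin^2\frac\beta2 .
\end{equation}

For a point $x$ on $K$, we write $K_x:=K\setm B(x,2r)$ for the distant part of the knot. The nearby part is very simple.

\begin{lemma}\label{lem:near}
If $K$ is $r$-thick and $x\in K$, then $K\cap B(x,2r)$ is a single open arc, and distance from $x$ has no critical point along either half of it. A point of this arc at distance $t>0$ from $x$ is seen within angle $\min(\pi/2,\,2e^{-t/2})$ of a point of $K_x$. For $t\ge2$ we have
\begin{equation}\label{eq:near}
\int_{t\le d(x,y)<2r}\frac{ds(y)}{\sinh d(x,y)}\le 6e^{-t/2}.
\end{equation}
\end{lemma}

\begin{proof}
Suppose $y\in K$ is at distance $t\in(0,2r)$ from $x$, and let $\psi\le\pi/2$ be the angle between the chord $xy$ and the tangent line at $y$. Since $x$ lies in no open ball of radius $r$ tangent at $y$, we have $\psi\le\psi_0(t)$, where
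\[
\sin\psi_0=\frac{\tanh(t/2)}{\tanh r}<1 .
\]
So $y$ is not a critical point of distance from $x$. A second component of $K\cap B(x,2r)$ would contain a minimum, and a closed component would contain a maximum. This proves the first statement.

Parametrize each half of the arc by $t$. Differentiation gives $\psi_0'=\tan\psi_0/\sinh t$, so $y$ is seen to move at speed $\tan\psi/\sinh t\le\psi_0'$. From distance $t$ to distance $2r$, it therefore moves through an angle at most
\[
\pi/2-\psi_0(t)\le\arccos\tanh(t/2)=2\arctan e^{-t/2}.
\]
Finally, $ds/\sinh t\le\psi_0'\,dt/\sin\psi_0$, and $\sin\psi_0\ge\tanh 1$ for $t\ge2$. Integrating over both halves gives~\eqref{eq:near}.
\end{proof}

\section{Buried Points and Shadows}

Fix an integer $c\ge0$ and a number $\eps\in(0,1/2)$. We choose $\delta$, an integer $N$, and $R_0$, in that order, so that
\[
\delta=\frac{\eps}{100(c+1)},\quad N>\frac{4\pi(c+1)}{\delta},\quad 8Ne^{-R_0/2}\le\delta .
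\]
We always assume that $r$ is sufficiently large in terms of $c$ and $\eps$. In this section and the next, $K$ is an $r$-thick knot with a base point $o\in K$, and
\begin{equation}\label{eq:budget}
\Len(K)\le(c+1-\eps)\,\omega .
\end{equation}

\begin{definition}
A point $x\in K$ is \emph{exposed} if any two points of $K_x$ subtend an angle less than $\delta$ at $x$. Otherwise it is \emph{buried}.
\end{definition}

By Lemma~\ref{lem:near}, any two points of $K$ at distance at least $R_0$ from an exposed point $x$ subtend an angle less than $2\delta$ there. If only one of the two is that far away, the angle is less than $\pi/2+2\delta$.

\begin{lemma}\label{lem:few}
There are no $N$ buried points at mutual distances at least $R_0$.
\end{lemma}

\begin{proof}
Suppose there are, and let $x$ be one of them. Seen from $x$, the set $K_x$ is connected and has diameter at least $\delta$. The complement of the open Voronoi cell of $x$ is a union of fewer than $N$ half-spaces, each at distance at least $R_0/2$. Their diameters, seen from $x$, sum to at most $4Ne^{-R_0/2}\le\delta/2$.

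So the part of $K_x$ inside the cell is seen to have length at least $\delta/2$. Its true length is then at least $(\delta/2)\sinh 2r$. The $N$ cells are disjoint, so $\Len(K)>(c+1)\omega$, contrary to~\eqref{eq:budget}.
\end{proof}

We will cover the buried points by a few widely separated balls.

\begin{definition}
A \emph{marking} of $K$ consists of a radius $R\in[R_0,r/10]$ and at most $2N$ \emph{centers} $x_0=o,x_1,\dots,x_m$ on $K$. We require that the centers be more than $20R$ apart, and that the balls $B(x_i,R)$ contain all buried points. The marking is \emph{fine} if it has at most $N$ centers and $R\le\sqrt r$. One marking is \emph{coarser} than another if each closed ball of the latter lies in an open ball of the former.
\end{definition}

\begin{lemma}\label{lem:mark}
The knot $K$ has a fine marking. For any two fine markings there is a marking coarser than both.
\end{lemma}

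\begin{proof}
Start with $n$ points of $K$, including $o$, and closed balls of radius $\rho$ around them. Put $R=2\rho$. As long as two of the points are within $20R$ of each other, discard one of these other than $o$, and multiply $R$ by $22$. We end with $R\le 22^n\rho$, and the remaining open $R$-balls contain all the original closed balls.

For the first statement, take $\rho=R_0$, and use $o$ together with a maximal set of buried points at mutual distances at least $R_0$. By Lemma~\ref{lem:few}, $n\le N$. For the second, take $\rho=\sqrt r$ and use the centers of both markings. The bounds on $R$ hold since $r$ is large.
\end{proof}

Given a marking, let $A_i$ be the part of $K$ within distance $R$ of $x_i$. By Lemma~\ref{lem:near} this is a closed arc, and we call its ends $a_i$ and $b_i$. Let $E$ be the closure of $K\setm\bigcup A_i$. Every point $y\in E$ is exposed, and is at distance at least $R$ from $o$.

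The geodesic from $o$ through $y$ continues beyond $y$ as the \emph{ray} of $y$. Its endpoint $\sigma(y)\in S$ is the \emph{shadow} of $y$.

\begin{lemma}\label{lem:shadow}
Let $y\in E$.

(a) The ray of $y$ meets $K$ only at $y$, and $\sigma$ is a $C^1$ embedding of $E$ in $S$.

(b) Let $x\in K$ be at distance $d\ge R_0$ from $y$. Then the ray of $y$ makes an obtuse angle with the direction to $x$. Seen from $x$, the shadow $\sigma(y)$ is within $2e^{-d}$ of $y$. As $y$ moves along $K$ at unit speed, $\sigma(y)$ is seen to move at speed at most $(1+\delta)/\sinh d$.

(c) Suppose a half-space at distance at least $R_0$ from $y$ contains a point of $K$. Then it is seen from $y$ within $3\delta$ of $o$. In particular, it misses the ray and shadow of $y$.
\end{lemma}

\begin{proof}
Seen from $y$, the ray is opposite to $o$. Every other point of $K$ is within $\pi/2+2\delta$ of $o$, and hence so are both tangent directions. This gives (a).

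In (b), the angle $\beta$ between the ray and $x$ exceeds $\pi-2\delta$. So the ray lies in the half-space through $y$ facing directly away from $x$, which gives the bound $2e^{-d}$. Put $\ell=d(o,y)$. The speed of $\sigma(y)$ seen from $o$ is at most $1/\sinh\ell$. By~\eqref{eq:ratio}, its speed seen from $y$ is at most $e^\ell/\sinh\ell\le2/(1-\delta^2)$. By~\eqref{eq:ratio} again, its speed seen from $x$ is at most
\[
\frac{2e^{-d}}{(1-\delta^2)\cos^2\delta}\le\frac{1+\delta}{\sinh d}.
\]

In (c), the half-space is seen with diameter at most $\delta$, and its point of $K$ is seen within $2\delta$ of $o$.
\end{proof}

\section{The Diagram of a Thick Knot}

Fix a marking. A \emph{wall} for $x_i$ will mean a closed half-space, including its disk at infinity, which contains a point of $K$ and is at distance more than $5R$ from $x_i$. Let $V_i$ be the open Voronoi cell of $x_i$ in $\H^3\cup S$. Its complement is the union of the walls which bisect $x_i$ from the other centers.

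The \emph{zones} $Z_i:=V_i\cap S$ are disjoint. By Lemma~\ref{lem:shadow}(c), the shadows of $a_i$ and $b_i$ lie in $Z_i$.

\begin{definition}
A \emph{route} for $x_i$ is an embedded piecewise $C^1$ arc in $Z_i$ from $\sigma(a_i)$ to $\sigma(b_i)$, whose interior meets $\sigma(E)$ in finitely many transverse crossings. A \emph{diagram over the marking} consists of $\sigma(E)$ and one route for each center, with routes passing under shadows.
\end{definition}

\begin{lemma}\label{lem:type}
Any diagram over a marking of $K$ has the knot type of $K$.
\end{lemma}

\begin{proof}
Use the Klein model, so that $\H^3\cup S$ is a ball in $\R^3$ and the cells $V_i$ are convex. By Lemma~\ref{lem:shadow}(a), we can push $E$ along its rays to $S$ by an isotopy. This replaces $A_i$ by the arc $\alpha_i$ made of $A_i$ and the rays of its two ends. By Lemma~\ref{lem:shadow}(c), $\alpha_i$ lies in $V_i$.

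By Lemmas~\ref{lem:near} and~\ref{lem:shadow}(b), distance from $x_i$ increases along both halves of $\alpha_i$. So $\alpha_i$ and the route for $x_i$ together form an unknot, and $\alpha_i$ is an unknotted arc in the ball $\overline{V_i}$. We can therefore move it, within $V_i$ and with its ends fixed, to a copy of the route pushed just inside $S$. The cells are disjoint, so we can do this for all $i$ at once.
\end{proof}

The next lemma is the heart of the proof. It charges each crossing of a route to a full turn of rope.

\begin{lemma}\label{lem:route}
Take at most $4N$ walls for $x_i$, including those which bound $V_i$. Let $Z\subset Z_i$ be the part of $S$ outside them, and let $\lambda$ be the length of $E\cap\sigma^{-1}(Z)$. Then there is a route in $Z$ with at most $(1+3\delta)\lambda/\omega$ crossings. It crosses only shadows of points farther than $r$ from $x_i$.
\end{lemma}

\begin{proof}
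Enlarge the walls slightly, so that their circles at infinity are transverse to each other and to $\sigma(E)$. Let $X\subset S$ be the union of their disks. Let $E'$ be the part of $E$ at distance at least $3R$ from $x_i$. Then $\partial X$ and $\sigma(E')\setm X$ form a finite graph $G$.

Call an arc of $\sigma(E')\setm X$ \emph{passable} if it is the shadow of points farther than $r$ from $x_i$. Put $p=\sigma(a_i)$ and $q=\sigma(b_i)$. Neither point lies in $G\cup X$.

We claim that if a simple closed curve $\Gamma\subset G$ separates $p$ from $q$, then its passable arcs are the shadows of a length at least $\omega/(1+3\delta)$ of $K$.

Seen from $a_i$, all of $G$ lies within $3\delta$ of $o$. This follows from Lemma~\ref{lem:shadow}(c) for the walls. It follows from Lemma~\ref{lem:shadow}(b) for the shadows, since $E'$ is at distance at least $2R$ from the exposed point $a_i$. But $p$ is seen opposite to $o$. So the side of $\Gamma$ containing $p$ has area more than $2\pi$, seen from $a_i$. For the same reason the other side has area more than $2\pi$, seen from $b_i$.

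By continuity, there is a point $x\in A_i$ from which $\Gamma$ bisects the sphere. By the spherical isoperimetric inequality, $\Gamma$ has length at least $2\pi$ seen from $x$.

We now account for this length. The circles in $\partial X$ contribute at most $16\pi Ne^{-4R}$. Points of $E'$ are at least $2R$ from $x$. So by~\eqref{eq:near} and Lemma~\ref{lem:shadow}(b), the shadows of those closer than $2r$ contribute at most $7e^{-R}$. These include all the shadows in $G$ which are not passable. The two contributions total less than $2\pi\delta$.

The remaining length, at least $2\pi(1-\delta)$, comes from passable shadows of points at least $2r$ from $x$. By Lemma~\ref{lem:shadow}(b), these points fill a length at least
\[
\frac{1-\delta}{1+\delta}\,2\pi\sinh 2r\ge\frac{\omega}{1+3\delta}.
\]
This proves the claim.

The rest is the usual duality between paths and cuts. Consider paths from $p$ which avoid $X$ and meet $G$ only by crossing passable arcs. Some such path reaches $q$, since otherwise a curve in $G$ with no passable arcs would separate $p$ from $q$. Let $k$ be the least number of crossings needed.

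For $0\le j<k$, take the closure of the union of the faces which can be reached with at most $j$ crossings. Its boundary contains a simple closed curve $\Gamma_j$ separating $p$ from $q$. The two sides of a passable arc of $\Gamma_j$ need exactly $j$ and $j+1$ crossings. So no two of the curves $\Gamma_j$ share such an arc, and the claim gives $k\omega/(1+3\delta)\le\lambda$.

It remains to avoid $\sigma(E\setm E')$. This consists of two arcs, starting at $p$ and $q$. By Lemma~\ref{lem:shadow} they miss $X$, and their closures meet $G$ only at their far ends. They therefore disconnect no face, and we can choose an embedded path with $k$ crossings whose interior avoids them.
\end{proof}

\begin{proposition}
Over any marking of $K$ there is a diagram with at most $(1+3\delta)\Len(K)/\omega$ crossings. In particular, it has at most $c$ crossings.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:route} in each of the disjoint zones, and add. By~\eqref{eq:budget} and our choice of $\delta$, the total is less than $c+1$.
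\end{proof}

\section{Length and Crossing Number}\label{sec:length}

To match this bound, we turn a diagram into a thick knot. We use the upper half-space model, with Euclidean distance written $|y-z|$. The knot will lie on the horosphere at height $1$, except that at each crossing one strand dips toward $S$ and goes around the other.

Let $D$ be a diagram with $n$ crossings, and choose a base point away from them. Draw $D$ as a smooth curve in the plane, viewed from below. Make it straight near the base point and near each crossing, with the strands crossing at right angles. Now scale it by $\Lambda e^r$. If the constant $\Lambda$ is large enough in terms of the drawing, the following hold.
\begin{enumerate}
\item The straight pieces extend a distance $5e^r$ on each side of the crossings and the base point. Pieces around different such points are disjoint.
\item Two points less than $e^r$ apart lie either on the two straight pieces through one crossing, or on a common arc of length less than $2e^r$.
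\item For points $y,z$ on such an arc, the distance from $z$ to the tangent line at $y$ is at most $e^{-r}|y-z|^2/2$.
\end{enumerate}

Fix a smooth even function $f$ with $f''\le2$, such that $f(u)=u^2$ near $0$, $f(u)=1$ for $|u|\ge2$, and $0<f(u)\le1$ for $u\ne0$. Lift the drawing to height $1$. Then lower each overpassing strand, at distance $s$ from its crossing, to the height
\[
h(s)=e^{-2r}+(1-e^{-2r})f(e^{-r}s).
\]
Call the resulting curve $K_D$. It has the type of $D$. We note that
\begin{equation}\label{eq:h}
e^{-2r}\le h\le e^{-2r}(1+s^2),\quad -Ce^{-2r}\le h''\le2e^{-2r},
\end{equation}
where $C$ depends only on $f$.

\begin{lemma}\label{lem:model}
For large $r$, the curve $K_D$ is $r$-thick, and its length is $(n+o(1))\,\omega$.
\end{lemma}

\begin{proof}
Each dip has length $\pi e^{2r}(1+o(1))$, since near its bottom $1/h=e^{2r}/(1+(1-e^{-2r})s^2)$ and $h'$ is small. The rest of the curve has length $O(e^r)$. This gives the length.

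We must check that a point $z\in K_D$ lies in no open ball of radius $r$ tangent at $y\in K_D$. This is automatic if $d(y,z)\ge2r$. It therefore holds if $|y-z|\ge e^r$, since all heights are at most $1$. It also holds if $y$ and $z$ are on the two strands of a crossing, since then~\eqref{eq:h} gives
\[
\cosh d(y,z)\ge\frac{1+s^2+h^2}{2h}\ge\cosh 2r .
\]

So we may assume $y$ and $z$ lie over a common short arc. Let $y_3$ be the height of $y$. A hyperbolic ball of radius $r$, tangent at $y$ with inward Euclidean unit normal $\mathbf n$, has Euclidean radius $y_3/(\coth r-\mathbf n_3)$. We thus need
\begin{equation}\label{eq:ball}
\frac{2y_3\langle z-y,\mathbf n\rangle}{|z-y|^2}+\mathbf n_3\le\coth r .
\end{equation}
If both points have height $1$, then by condition~3 the left side is at most $\sqrt{1+e^{-2r}}$.

Otherwise both lie on the graph of $h$, in one vertical plane. The left side is linear in $\mathbf n$ and vanishes on the normal to this plane. For the upward normal within the plane, \eqref{eq:h} shows that it lies between $-1$ and $1+2e^{-2r}$. Since $\coth r\ge1+2e^{-2r}$, the inequality~\eqref{eq:ball} holds in every case.
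\end{proof}

\begin{maintheorem}
For every knot type $\KK$,
\[
\lim_{r\to\infty}\frac{L_r(\KK)}{2\pi\sinh 2r}=\Cr(\KK).
\]
\end{maintheorem}

\begin{proof}
Lemma~\ref{lem:model}, applied to a minimal diagram, gives the upper bound. For the lower bound we may assume $\KK$ is nontrivial. Put $c=\Cr(\KK)-1$ and fix $\eps$. If $r$ is large, any $r$-thick knot of length at most $(\Cr(\KK)-\eps)\omega$ has a diagram with at most $c$ crossings, by Lemmas~\ref{lem:mark} and~\ref{lem:type} and the proposition. So it is not of type $\KK$.
\end{proof}

For instance, the trefoil needs length $(3+o(1))\omega$. More generally, a reduced alternating diagram has the least possible number of crossings~\cite{Kau,Mur,Thi}, so the theorem gives the leading term of $L_r$ for every alternating knot.

\section{Links}

The only step above which used that $K$ is connected was Lemma~\ref{lem:few}, where we needed $K_x$ to look connected from $x$.

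\begin{lemma}\label{lem:link}
If $K$ is an $r$-thick nonsplit link and $x\in K$, then the set of directions from $x$ to $K_x$ is connected.
\end{lemma}

\begin{proof}
The component through $x$ contributes a connected subset $P$ of this set. If the whole set is disconnected, there is a smooth disk $\Delta$ of directions which misses $P$, contains some other point of the set, and has boundary disjoint from the set.

Consider the points seen in $\Delta$ whose distance from $x$ lies between a number just below $2r$ and a very large number. They form a ball whose boundary misses $K$, by Lemma~\ref{lem:near}. This ball contains some component of $K$, but not the one through $x$. So $K$ is split.
\end{proof}

\begin{corollary}
The main theorem holds for every link type.
\end{corollary}

\begin{proof}
Lemma~\ref{lem:model} applies to any link diagram. With Lemma~\ref{lem:link}, the lower bound applies to nonsplit links. A general link is a split union of nonsplit sublinks. Each of these is $r$-thick if the whole link is, and their crossing numbers sum to at least that of the link.
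\end{proof}

\section{Isotopies of Thick Knots}

We return to a knot $K$ satisfying~\eqref{eq:budget}. Its diagram depends on several choices, but only up to $c$-equivalence.

\begin{lemma}\label{lem:choices}
All diagrams with at most $c$ crossings over fine markings of $K$ are $c$-equivalent.
\end{lemma}

\begin{proof}
First take two such diagrams over the same marking, which need not be fine. Since the zones are disjoint, we can exchange the routes one at a time by underpass moves. If we begin with the exchanges which lower the number of crossings, it never exceeds $c$.

By Lemma~\ref{lem:mark}, it now suffices to show the following. If $M'$ is coarser than $M$, then some diagram over $M$ with at most $c$ crossings is also a diagram over $M'$. We use primes for the objects belonging to $M'$. Shadows are the same for both markings, since the base point is the same.

Suppose $x_i\in A'_k$. The walls which bound $V'_k$ are at distance more than $9R'$ from $x_i$, so they are walls for $x_i$ as well. Lemma~\ref{lem:route} thus gives a route for $x_i$ in $Z_i\cap Z'_k$. These sets are disjoint, so as in the proposition the resulting diagram has at most $c$ crossings.

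The part of this diagram corresponding to $A'_k$ is an arc made of routes and shadows. It lies in $Z'_k$, by construction for the routes and by Lemma~\ref{lem:shadow}(c) for the shadows. Its routes cross only shadows of points farther than $r$ from their centers, and such points are not in $A'_k$. So the arc is embedded. Nothing passes under it, since all other routes lie in other zones of $M'$. It is therefore a route for $x'_k$.
\end{proof}

We write $[K]$ for this $c$-equivalence class.

\begin{lemma}\label{lem:local}
Among $r$-thick knots satisfying~\eqref{eq:budget}, the class $[K]$ is locally constant in the $C^1$ topology. It does not depend on the base point.
\end{lemma}

\begin{proof}
Choose a fine marking of $K$, and a diagram over it with at most $c$ crossings. We may take the routes to be $C^1$, and transverse to $\sigma(E)$ even at their ends.

On a nearby knot, use the same radius and the corresponding centers. A limit of buried points is buried, so this is again a fine marking. The arcs $A_i$ vary continuously by Lemma~\ref{lem:near}. So do the zones, and the shadows vary continuously in $C^1$. After a small adjustment at their ends, the same routes give the same diagram.

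Sliding the base point along $K$ is a special case of this argument.
\end{proof}

We also need to know the class of our model.

\begin{lemma}\label{lem:class}
If $D$ has $n\le c$ crossings and $r$ is large, then $D\in[K_D]$.
\end{lemma}

\begin{proof}
Let $x_1,\dots,x_n$ be the points of $K_D$ at height $1$ above the crossings. Suppose $y$ is buried. Then some $z\in K_D$ with $d(y,z)\ge2r$ is seen from $y$ at an angle at least $\delta/2$ from the upward vertical. This forces $|y-z|\le C_1y_3$, where $C_1=2/\sin(\delta/2)$. Hence
\[
4\sinh^2r\le\frac{|y-z|^2}{y_3z_3}\le C_1^2\,\frac{y_3}{z_3}.
\]
All heights lie in $[e^{-2r},1]$. So $y_3$ is bounded below and $z_3=O(e^{-2r})$, with constants depending only on $\delta$. Thus $z$, and hence $y$, is within bounded horizontal distance of a crossing. It follows that $y$ is within bounded hyperbolic distance of some $x_i$. So the centers $o,x_1,\dots,x_n$ with $R=\sqrt r$ form a fine marking.

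Let $y\in E$ be at horizontal distance $\ell$ from $o$. Its shadow is its vertical projection, displaced away from $o$ by
\[
\sqrt{v^2+y_3^2}-v,\quad\text{where } v=\frac{\ell^2+1-y_3^2}{2\ell}.
\]
For $\ell\ge e^r$, this displacement and its derivative along the curve are $O(e^{-r})$ in the Euclidean metric. For smaller $\ell$, the shadow stays on the straight line through the base point. So $\sigma(E)$ is a copy of $D$, with short gaps at the base point and in each underpassing strand.

All centers have height $1$, so in the plane the zones are the Euclidean Voronoi cells of their projections. Straight segments across the gaps are therefore routes, and they restore $D$.
\end{proof}

Collecting these facts gives a combinatorial obstruction to moving a thick rope.

\begin{theorem}
Given $c\ge0$ and $0<\eps<1/2$, the following holds for all sufficiently large $r$. Each $r$-thick knot $K$ of length at most $(c+1-\eps)\omega$ has a $c$-equivalence class $[K]$ of diagrams, such that:

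(a) the class is constant during any thick isotopy which obeys this length bound;

(b) each diagram $D$ with $n\le c$ crossings is in the class of a knot $K_D$ of length at most $(n+\eps)\omega$;

(c) the class of a round circle contains the diagram with no crossings.
\end{theorem}

\begin{proof}
Part (a) is Lemma~\ref{lem:local}. Part (b) follows from Lemmas~\ref{lem:model} and~\ref{lem:class}, since there are only finitely many such diagrams. For (c), shrink the circle to radius $r$. Its length is then less than $\omega/2$, and the proposition gives a diagram with no crossings.
\end{proof}

\section{Gordian Unknots}

Call a diagram \emph{rigid} if every underpass move either increases its number of crossings or leaves it unchanged. A rigid diagram with $c$ crossings is $c$-equivalent only to itself. So we need rigid diagrams of the unknot.

Unknot diagrams which resist other kinds of simplification are well known (see~\cite{KL,PZ}). Ours are sums of two rational tangles, as in the construction of Kauffman and Lambropoulou~\cite{KL}. We describe them by their signed Tait graphs. Recall that the vertices and faces of such a graph are the black and white regions of the diagram, and that its edges are the crossings. Each edge of the diagram corresponds to a corner $(v,F)$, where a vertex $v$ meets a face $F$.

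For $n\ge2$, start with a hexagon with consecutive vertices $P,u_1,u_2,Q,v_1,v_2$. Add the chord $Qv_2$ inside it and the chord $Pu_2$ outside it. Replace the side $Pu_1$ by $n$ parallel edges, and the side $Qv_1$ by $n+1$ parallel edges. Besides bigons and two triangles, this graph has two pentagonal faces,
\[
X=Pu_1u_2Qv_2,\qquad Y=Pu_2Qv_1v_2 .
\]
Give one sign to the edges meeting $u_1$ or $u_2$, and the opposite sign to the others. This defines a diagram $D_n$ with $2n+7$ crossings.

The two halves of the graph, between $P$ and $Q$, are rational tangles. Up to a common sign, their fractions are
\[
\frac{2n+1}{3n+2}\quad\text{and}\quad-\frac{2n+3}{3n+5}.
\]
Their union is a two-bridge link with determinant
\[
\big|(2n+1)(3n+5)-(2n+3)(3n+2)\big|=1,
\]
so $D_n$ is a diagram of the unknot.

The only edges of $D_n$ which fail to alternate are the four corners where $P$ or $Q$ meets $X$ or $Y$. We choose the signs so that $(P,X)$ passes under at both its ends. Then so does $(Q,Y)$, while the other two pass over.

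\begin{lemma}\label{lem:rigid}
Each $D_n$ is rigid, and so is every reduced prime alternating knot diagram.
\end{lemma}

\begin{proof}
Let $U$ be a maximal underpass with $k$ crossings, with its ends just short of overcrossings. Deleting $U$ leaves a connected plane graph, whose faces are disks. We will show that any path between the ends of $U$ crosses this graph at least $k$ times, and that if it crosses exactly $k$ times, it crosses the same edges as $U$ in order.

This suffices. Any underpass move replaces part of some $U$, and so produces such a path. If the move adds no crossings, the path is embedded and isotopic to $U$. The case $k=0$ is trivial.

In all our diagrams the Tait graph is $2$-connected and has no loops. So the four regions at a crossing are distinct, and two regions share at most one edge. If $k=1$, deleting $U$ merges the four regions at its crossing in pairs, into two faces. These faces contain the two ends, and are adjacent only along the overpassing strand. This settles the case $k=1$, and with it the alternating diagrams.

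The diagram $D_n$ has two underpasses with $k=2$. The first consists of the edges $(v_2,Y)$, $(P,X)$ and $(u_1,T)$, where $T$ is the bigon between $P$ and $u_1$ next to $X$. It passes through the three faces
\[
F_0=v_2\cup Y,\qquad F_1=P\cup X,\qquad F_2=u_1\cup T .
\]
The faces $F_0$ and $F_2$ are not adjacent, since $v_2$ is not on $T$ and $u_1$ is not on $Y$. The only vertex on both $Y$ and $T$ is $P$, and the only face containing both $v_2$ and $u_1$ is $X$. So $F_1$ is the only common neighbor of $F_0$ and $F_2$. It meets each of them along a single edge, as in the case $k=1$.

The same argument, with $P,u_i,X$ exchanged for $Q,v_i,Y$, handles the second underpass.
\end{proof}

\begin{theorem}
Fix $n\ge2$ and $0<\eps<1/2$. For all sufficiently large $r$, there is an $r$-thick unknot in $\H^3$ of length at most $(2n+7+\eps)\omega$, such that every thick isotopy taking it to a round circle passes through a curve of length more than $(2n+8-\eps)\omega$.

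In particular, for all large $r$ there is an $r$-thick unknot which cannot be untied unless its length grows by more than nine percent.
\end{theorem}

\begin{proof}
Apply the previous theorem with $c=2n+7$. By Lemma~\ref{lem:rigid}, the class of $K_{D_n}$ contains only $D_n$. It is therefore not the class of a round circle, and no isotopy between them obeys the length bound. For the last statement, take $n=2$ and note that $12/11>1.09$.
\end{proof}

The same argument shows that even a flype needs extra rope.

\begin{corollary}
Let $D$ and $D'$ be different reduced prime alternating diagrams of one knot type $\KK$, and let $0<\eps<1/2$. As $r\to\infty$, both $K_D$ and $K_{D'}$ have length $(1+o(1))L_r(\KK)$. For large $r$, every thick isotopy between them passes through a curve of length more than $(\Cr(\KK)+1-\eps)\omega$.
\end{corollary}

\begin{proof}
Both diagrams have $\Cr(\KK)$ crossings~\cite{Kau,Mur,Thi}, and both are rigid. Take $c=\Cr(\KK)$, and use the main theorem and Lemma~\ref{lem:model} for the lengths.
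\end{proof}

\section{Other Curvatures}

Rope of radius $r$ in $\H^3$ is the same as rope of unit radius in the space of curvature $-r^2$. These spaces form a family, with Euclidean ropelength at $r=0$ and crossing number at $r=\infty$. Questions about one end have counterparts along the family. For example, the main theorem shows that crossing number is additive under connect sum if and only if $L_r$ is additive up to an error $o(\omega)$ for each pair of knots.

Our arguments reach only large $r$, with a threshold depending on the number of crossings. They rely on the fact that a turn around another strand, of length about $\pi e^{2r}$, costs far more than a free bend, of length about $e^r$. In Euclidean space the two costs are comparable, and much of a tight knot can be buried. We do not know for which $r$ the unknots modeled on $D_n$ cease to be Gordian.

It would also be interesting to have a converse to our theorem on isotopies. Can every $c$-equivalence be realized by a thick isotopy within the length bound~\eqref{eq:budget}, and are two thick knots in the same class always so connected? If so, the components of the space of short, very thick knots would be exactly the $c$-equivalence classes of diagrams.

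\end{document}
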